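\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\mathbf{span}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\title[Prescribed errors for approximation schemes]{Prescribed errors for approximation schemes satisfying Shapiro's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Approximation scheme, Bernstein's Lethargy, Brudnyi's theorem, Ramsey's theorem}
\subjclass[2020]{41A25, 41A65, 41A27}

\begin{document}

\begin{abstract}
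Almira and Oikhberg proved that an approximation scheme $(A_n)$ in a Banach space $X$ satisfies Shapiro's Theorem if and only if, for each $\{\eps_n\}\searrow0$, some $x\in X$ has $dist(x,A_n)\ge\eps_n$ for all $n$. We show that, with no further hypothesis and in any $p$-Banach space, $x$ can be chosen so that
$\eps_n\le dist(x,A_n)\le(1+o(1))\eps_{\varphi(n)}$,
with equality on the left for infinitely many $n$. Here $\varphi(n)\to\infty$ depends only on the scheme. In a Banach space, every strictly decreasing null sequence is exactly the sequence of errors of some element along a subsequence of the scheme. Finally, under the hypotheses of Brudnyi's lethargy theorem, the sequences that can always be realized up to constants for all $n$ are precisely those with $\eps_n=\mathbf{O}(\eps_{2n})$.
\end{abstract}

\maketitle

\section{Introduction and motivation}\label{intro}

Bernstein's Lethargy Theorem says that monotonicity and convergence to zero are the only restrictions on the errors of approximation by finite dimensional subspaces. That is, if $X_0\subsetneq X_1\subsetneq\cdots$ are finite dimensional subspaces of a Banach space $X$ and $\{\eps_n\}\searrow0$, then the equations $E(x,X_n)=\eps_n$ have a common solution $x\in X$ (see \cite{Be} and \cite[Section II.5.3]{Si}). We use the notation $E(x,A)=\inf_{a\in A}\|x-a\|$ and $E(B,A)=\sup_{x\in B}E(x,A)$. The unit sphere of $X$ is $S(X)$, and $\N=\{1,2,\ldots\}$. By $\{\eps_n\}\searrow0$ we mean a non-increasing sequence of \emph{positive} numbers tending to zero.

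For a strictly increasing chain of closed subspaces of any dimension, Shapiro \cite{Sh} found $x$ with $E(x,X_n)\ne\mathbf{O}(\eps_n)$. Borodin \cite{Bo} obtained $E(x,X_n)=\eps_n$ when $\eps_n>\sum_{k>n}\eps_k$ for all $n$, and Konyagin \cite{Ko} obtained $\eps_n\le E(x,X_n)\le8\eps_n$ for every $\{\eps_n\}\searrow0$. Refinements of the last two results appear in \cite{AP,Sk}.

Much less is known when the approximating sets are not linear. The exact analogue of Bernstein's Theorem fails for $n$-term approximation, even in a Hilbert space (see \cite{BoK}). The basic positive result is due to Brudnyi \cite[Theorem 4.5.12]{BK}.

\begin{theorem}[Brudnyi]\label{brudnyi}
Let $\{0\}=A_0\subset A_1\subset\cdots$ be subsets of a Banach space $X$ which are invariant under multiplication by scalars and have dense union. Assume that
\begin{equation}\label{brudnyi_cond}
A_n+A_m\subset A_{n+m}\quad(n,m\ge0),\qquad
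\gamma=\inf_{n\ge0}E(S(X)\cap A_{n+1},A_n)>0 .
\end{equation}
If $\{\eps_n\}\searrow0$ is convex, then some $x\in X$ satisfies $E(x,A_n)\ge\eps_n$ for all $n$, and $E(x,A_n)\le c(\gamma)\eps_n$ for infinitely many $n$.
\end{theorem}

Almira and Oikhberg \cite{AO} determined when the lower estimate of this theorem holds, in the following more general setting.

\begin{definition}
A chain $A_0\subsetneq A_1\subsetneq\cdots$ of non-empty subsets of a quasi-Banach space $X$ is an \emph{approximation scheme} if:
\begin{itemize}
\item[$(i)$] $A_n+A_n\subset A_{K(n)}$ for all $n$, where $K$ is a non-decreasing function with $K(n)\ge n$;
\item[$(ii)$] each $A_n$ is invariant under multiplication by scalars;
\item[$(iii)$] the union of the sets $A_n$ is dense in $X$.
\end{itemize}
The scheme \emph{satisfies Shapiro's Theorem} if to each $\{\eps_n\}\searrow0$ there corresponds $x\in X$ with $E(x,A_n)\ne\mathbf{O}(\eps_n)$.
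\end{definition}

\begin{theorem}[{\cite[Theorems 2.2 and 3.3, Corollary 3.6]{AO}}]\label{AOthm}
An approximation scheme satisfies Shapiro's Theorem if and only if $E(S(X),A_n)=1$ for all $n$. When $X$ is a Banach space, this holds if and only if for each $\{\eps_n\}\searrow0$ there is $x\in X$ with $E(x,A_n)\ge\eps_n$ for all $n$.
\end{theorem}

Shapiro's Theorem is verified in \cite[Section 6]{AO} for rational functions, splines with free knots, finite rank operators and many dictionaries. Later work treats elements of a given subspace \cite{AO2}, $F$-spaces \cite{AA}, and inclusions between approximation spaces \cite{Al}. Theorem~\ref{AOthm} gives no upper estimate for the errors of $x$. The purpose of this paper is to show that its hypothesis already suffices to prescribe the errors from both sides, with optimal constants.

We work in a real or complex \emph{$p$-Banach space}, $0<p\le1$, that is, a quasi-Banach space in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$. By the Aoki--Rolewicz theorem, every quasi-Banach space has an equivalent quasi-norm of this kind.

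In Section~\ref{sec_bernstein} we prove that Shapiro's Theorem is equivalent to Bernstein's Theorem along a subsequence (Theorem~\ref{exact}). In a Banach space one can solve
\[
E(x,A_{n_k})=d_k\qquad(k=1,2,\ldots)
\]
for any strictly decreasing $\{d_k\}\searrow0$, and the same indices $n_k$ serve for all sequences which decrease at least as fast at each step. To our knowledge, this is new even for chains of closed subspaces. Section~\ref{sec_brudnyi} contains our main improvement of Theorem~\ref{AOthm}. Its conclusion is strengthened in Theorem~\ref{main} to
\[
\eps_n\le E(x,A_n)\le(1+o(1))\,\eps_{\varphi(n)},\qquad E(x,A_n)=\eps_n\ \text{ infinitely often},
\]
where $\varphi(n)\to\infty$ depends only on the scheme. In particular, Theorem~\ref{brudnyi} holds with $c(\gamma)=1$, without convexity, in $p$-Banach spaces, and with \eqref{brudnyi_cond} replaced by a necessary condition. Section~\ref{sec_fail} shows that neither $\varphi$ nor the term $o(1)$ can be removed. Finally, Section~\ref{sec_all} settles, under \eqref{brudnyi_cond}, the question of when Brudnyi's upper estimate can be guaranteed for all $n$ (Theorem~\ref{doubling}).

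\section{Bernstein's Theorem along a subsequence}\label{sec_bernstein}

Let $\omega=\{\omega_k\}_{k\ge1}\searrow0$ be strictly decreasing. We denote by $D_\omega$ the set of positive sequences $d=(d_k)_{k\ge1}$ for which $d_k/\omega_k$ is non-increasing, with the topology of coordinatewise convergence. Equivalently, one fixes numbers $\eta_k\in(0,1)$ with $\sum\eta_k=\infty$ and requires $0<d_{k+1}\le(1-\eta_k)d_k$.

\begin{theorem}\label{exact}
Let $(A_n)$ be an approximation scheme in a $p$-Banach space $X$, and let $\{\omega_k\}\searrow0$ be strictly decreasing. If $p<1$, assume also that $\sum\omega_k^p<\infty$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $(A_n)$ satisfies Shapiro's Theorem.
\item[$(b)$] There is an infinite set $M\subset\N$ such that, for any $n_1<n_2<\cdots$ in $M$ and any $d\in D_\omega$, some $x\in X$ satisfies $E(x,A_{n_k})=d_k$ for all $k$.
\end{itemize}
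\end{theorem}

Throughout the paper we write $e_n(x)=E(x,A_n)^p$. These numbers decrease to $0$ as $n\to\infty$. Moreover $e_n(\lambda x)=|\lambda|^pe_n(x)$, and
\begin{equation}\label{basic}
|e_n(x)-e_n(y)|\le\|x-y\|^p,\qquad e_{K(n)}(x\pm y)\le e_n(x)+e_n(y).
\end{equation}
In particular,
\begin{equation}\label{shift}
e_{K(n)}(x\pm b)\le e_n(x)\qquad(b\in A_n).
\end{equation}
Any linear combination of $r$ elements of $A_n$ lies in $A_{K^r(n)}$, where $K^r$ is the $r$-th iterate of $K$.

For a nonlinear scheme, adding an element of $A_m$ to $x$ may change $E(x,A_n)$ for $n>m$, so the equations in $(b)$ cannot be solved one at a time. We use Ramsey's theorem to find indices at which this effect is small, and then solve all the equations together by a fixed point argument. Three lemmas are needed. The first is a form of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{fixed}
Let $I$ be countable, and let $f_i$ $(i\in I)$ be continuous real functions on $[0,1]^I$. There is a point $t$ at which, for all $i\in I$,
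\begin{equation}\label{equil}
f_i>0\ \Longrightarrow\ t_i=0,\qquad f_i<0\ \Longrightarrow\ t_i=1 .
\end{equation}
\end{lemma}

\begin{proof}
By the Schauder--Tychonoff theorem, the continuous self-map of $[0,1]^I$ with coordinates $\min\{1,\max\{0,t_i-f_i(t)\}\}$ has a fixed point. Every fixed point satisfies \eqref{equil}.
\end{proof}

The second lemma adapts the stabilization argument by which Brunel and Sucheston \cite{BS} constructed spreading models.

\begin{lemma}\label{ramsey}
Let $h:\N\to\N$, and for each $k\in\N$ let $r_k,N_k\in\N$ and $\rho_k>0$. Suppose that to each $F\subset\N$ with $|F|=r_k$ there is assigned a list of $N_k$ vectors of $X$, whose norms are bounded by a constant depending only on $k$. Let $V_k(F)$ be the set of their linear combinations with coefficients in $[-1,1]$. Then there is a set $L=\{l_1<l_2<\cdots\}\subset\N$, with $l_{i+1}\ge h(l_i)$ for all $i$, such that
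\begin{equation}\label{stable}
e_m(v)\le e_{m'}(v)+\rho_k\qquad(v\in V_k(F))
\end{equation}
whenever $m,m'\in L$, $F\subset L$, $|F|=r_k$ and $l_k\le m<m'<\min F$.
\end{lemma}

\begin{proof}
Fix $k$, and let $v_1(F),\ldots,v_{N_k}(F)$ be the list assigned to $F$. By \eqref{basic}, the functions
\[
\Phi_{m,F}(\xi)=e_m\Big(\sum_{\nu}\xi_\nu v_\nu(F)\Big),\qquad \xi\in[-1,1]^{N_k},
\]
are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, they fall into finitely many classes of uniform diameter at most $\rho_k$. Color the $(r_k+1)$-element set $\{m\}\cup F$, where $m<\min F$, by the class of $\Phi_{m,F}$.

Ramsey's theorem gives infinite sets $L_1\supset L_2\supset\cdots$ such that the $k$-th coloring is constant on the $(r_k+1)$-element subsets of $L_k$. Choose $l_k\in L_k$ successively, with $l_{k+1}>\max\{l_k,h(l_k)\}$. For $m,m',F$ as in the statement, both $\{m\}\cup F$ and $\{m'\}\cup F$ lie in $L_k$, and \eqref{stable} follows.
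\end{proof}

We now fix some notation for a scheme satisfying Shapiro's Theorem. By Theorem~\ref{AOthm} and density, we can choose
\begin{equation}\label{zj}
z_j\in\bigcup_nA_n,\qquad\|z_j\|=1,\qquad e_j(z_j)\ge\tfrac12\qquad(j\in\N).
\end{equation}
Lemma~\ref{ramsey} will always be applied with $h\ge K$, and we then put
\begin{equation}\label{defM}
M=\{l_3,l_7,l_{11},\ldots\}.
\end{equation}
Given $n_1<n_2<\cdots$ in $M$, let $\alpha_k$ be the element of $L$ preceding $n_k$, let $\beta_k<j_k$ be the two elements of $L$ following $n_k$, and put $j_0=l_1$. Thus
\begin{equation}\label{layout}
k\le l_k\le j_{k-1}<\alpha_k<n_k<\beta_k<j_k\qquad(k\in\N),
\end{equation}
and
\[
h(j_{k-1})\le\alpha_k,\qquad K(\alpha_k)\le n_k,\qquad K(n_k)\le\beta_k,\qquad K(\beta_k)\le j_k .
\]
For $d\in D_\omega$, $t\in[0,1]^\N$ and $x\in X$, we write
\begin{equation}\label{notation}
\begin{gathered}
c_k=d_k/\omega_k,\qquad \Delta_k=d_k^p-d_{k+1}^p,\qquad a_k=5^{1/p}t_kd_k,\\
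g_k=e_{n_k}(x),\qquad f_k=g_k-g_{k+1}-\Delta_k .
\end{gathered}
\end{equation}
Multiplying $\omega$ by a positive constant does not change $D_\omega$, so in the proofs of this section we assume $\omega_1=5^{-1/p}$. Since $(c_k)$ is non-increasing,
\begin{equation}\label{scale}
\Delta_k\ge c_k^p(\omega_k^p-\omega_{k+1}^p),\qquad 0\le a_l\le c_k\quad(l\ge k).
\end{equation}

\begin{lemma}\label{key}
In the above notation, suppose that $t$ and the numbers $f_k$ satisfy \eqref{equil}. Suppose also that for every $k$ we have $x=b_k+\theta_ka_kz_{j_k}+w_k$, where $\theta_k$ is a scalar and
\begin{equation}\label{tailest}
b_k\in A_{\alpha_k},\qquad e_{\alpha_k}(w_k)\le g_{k+1}+\Delta_k .
\end{equation}
Then $g_k\le d_k^p$ for all $k$. If, moreover, every $\theta_k$ equals $1$, then $g_k=d_k^p$ for all $k$.
\end{lemma}

\begin{proof}
If $f_k>0$, then $t_k=0$ and $x=b_k+w_k$. By \eqref{shift} and \eqref{tailest}, $g_k\le e_{\alpha_k}(w_k)\le g_{k+1}+\Delta_k$, a contradiction. Hence $f_k\le0$ for all $k$. As $g_k$ and $d_k$ tend to zero,
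\[
g_k-d_k^p=\sum_{l\ge k}f_l\le0 .
\]
Now let every $\theta_k$ equal $1$, so that $a_kz_{j_k}=(x-b_k)-w_k$. By \eqref{zj}, \eqref{basic} and \eqref{shift},
\[
\tfrac52t_k^pd_k^p\le e_{j_k}(a_kz_{j_k})\le e_{\beta_k}(x-b_k)+e_{\beta_k}(w_k)\le g_k+g_{k+1}+\Delta_k\le2d_k^p .
\]
Thus $t_k<1$, and \eqref{equil} excludes $f_k<0$. So all the $f_k$ vanish, and $g_k=d_k^p$.
\end{proof}

We treat summable sequences first. The dependence on $d$ is recorded for use in Section~\ref{sec_brudnyi}.

\begin{proposition}\label{summable}
Suppose $(A_n)$ satisfies Shapiro's Theorem in a $p$-Banach space $X$, and $\sum\omega_k^p<\infty$. There is an infinite set $M\subset\N$ with the following property. For any $n_1<n_2<\cdots$ in $M$ there is a continuous map $x:[0,1]^\N\times D_\omega\to X$ such that
\[
E(x(t,d),A_{n_k})=d_k\qquad(k\in\N)
\]
whenever $t$ and the numbers $f_k=f_k(t,d)$, defined by \eqref{notation} with $x=x(t,d)$, satisfy \eqref{equil}.
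\end{proposition}

\begin{proof}
Put $\rho_k=(\omega_k^p-\omega_{k+1}^p)/3$, and choose $r_k\in\N$ with $5\sum_{l>k+r_k}\omega_l^p\le\rho_k$. Choose $h\ge K$ so that $\spn[z_1,\ldots,z_m]\subset A_{h(m)}$ for all $m$. Apply Lemma~\ref{ramsey} to the lists $(z_j)_{j\in F}$, and define $M$ by \eqref{defM}. Given $(n_k)$, set
\[
x(t,d)=\sum_{k=1}^\infty a_kz_{j_k}.
\]
Since $a_k^p\le5c_1^p\omega_k^p$, the series converges uniformly on sets where $d_1$ is bounded. Hence the map is continuous.

Let $b_k=\sum_{l<k}a_lz_{j_l}$ and $w_k=\sum_{l>k}a_lz_{j_l}$. Then $b_k\in A_{\alpha_k}$. By \eqref{scale}, $w_k=c_k(v+v')$, where $v\in V_k(\{j_{k+1},\ldots,j_{k+r_k}\})$ and $\|v'\|^p\le\rho_k$. Applying \eqref{stable} with $m=\alpha_k$ and $m'=\beta_{k+1}$, we get
\[
e_{\alpha_k}(w_k)\le e_{\beta_{k+1}}(w_k)+3c_k^p\rho_k\le e_{\beta_{k+1}}(w_k)+\Delta_k .
\]
As $w_k=x-b_{k+1}$, \eqref{shift} gives $e_{\beta_{k+1}}(w_k)\le g_{k+1}$. So Lemma~\ref{key} applies, with $\theta_k=1$.
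\end{proof}

When $\omega$ decreases slowly, the series above may diverge. In a Banach space we repair this by grouping its terms into blocks and subtracting from each block a nearly best approximation. A partition of unity makes this correction continuous, as in the usual proof of the Bartle--Graves selection theorem.

\begin{proof}[Proof of Theorem~\ref{exact}]
$(b)\Rightarrow(a)$: Given $\{\eps_n\}\searrow0$, choose $n_1<n_2<\cdots$ in $M$ with $\eps_{n_k}\le\omega_k/k$, and take $d=\omega$.

$(a)\Rightarrow(b)$: If $\sum\omega_k^p<\infty$, combine Proposition~\ref{summable} with Lemma~\ref{fixed}. It remains to consider $p=1$ and an arbitrary $\omega$.

\emph{Step 1: blocks and corrections.} Put $\rho_k=\frac1{10}\min_{l\le k}(\omega_l-\omega_{l+1})$. This sequence is non-increasing, $\rho_k<\omega_k/10$, and $\Delta_k\ge10c_k\rho_k$ for every $d\in D_\omega$. Choose $1=\kappa_1<\kappa_2<\cdots$ with $\omega_{\kappa_{i+1}}\le\rho_{\kappa_i}/4$. Then $\omega_{\kappa_{i+1}}\le\omega_{\kappa_i}/40$, so
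\begin{equation}\label{blocks}
2\sum_{l>i}\omega_{\kappa_l}\le\rho_{\kappa_i}.
\end{equation}
Let $B_i=\{k:\kappa_i\le k<\kappa_{i+1}\}$ and $Q_i=[0,1]^{B_i}$. Fix a finite set $S_i\subset Q_i$ and a continuous partition of unity $(\psi_{i,s})_{s\in S_i}$ on $Q_i$, such that $\psi_{i,s}(\xi)=0$ unless $\sum_{k\in B_i}|\xi_k-s_k|\le\rho_{\kappa_i}$.

Let $G\subset\N$ have $|B_i|+1$ elements. Enumerate $G\setminus\{\min G\}$ increasingly as $(m_k)_{k\in B_i}$, and put $Z_{i,G}(\xi)=\sum_{k\in B_i}\xi_kz_{m_k}$ for $\xi\in Q_i$. For $s\in S_i$ choose $y_{i,s}(G)\in A_{\min G}$ with
\[
\|Z_{i,G}(s)-y_{i,s}(G)\|\le e_{\min G}(Z_{i,G}(s))+\rho_{\kappa_i}.
\]
Note that $\|y_{i,s}(G)\|\le2|B_i|+1$. If $\psi_{i,s}(\xi)\ne0$, then $\|Z_{i,G}(\xi)-Z_{i,G}(s)\|\le\rho_{\kappa_i}$. Hence, by \eqref{basic} and the convexity of the norm,
\begin{equation}\label{corrected}
\Big\|Z_{i,G}(\xi)-\sum_{s\in S_i}\psi_{i,s}(\xi)y_{i,s}(G)\Big\|\le e_{\min G}(Z_{i,G}(\xi))+3\rho_{\kappa_i}.
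\end{equation}

\emph{Step 2: the set $M$.} Let $r_k=\kappa_{k+2}$. To a set $F$ with $|F|=r_k$ assign the list consisting of the vectors $z_j$ with $j\in F$, and the vectors $y_{i,s}(G)$ with $i\le k+1$, $s\in S_i$, $G\subset F$, $|G|=|B_i|+1$. Choose $h\ge K$ so that $A_{h(m)}$ contains every linear combination of $z_1,\ldots,z_m$ and any $|S_1|+\cdots+|S_m|$ elements of $A_m$. Apply Lemma~\ref{ramsey}, and define $M$ by \eqref{defM}. This set depends only on the scheme and on $\omega$.

\emph{Step 3: the map $t\mapsto x(t)$.} Fix $n_1<n_2<\cdots$ in $M$ and $d\in D_\omega$. Put $G_i=\{j_k:\kappa_i-1\le k<\kappa_{i+1}\}$. For $t\in[0,1]^\N$, the point $\xi^i=(a_k/c_{\kappa_i})_{k\in B_i}$ belongs to $Q_i$, by \eqref{scale}. Define
\begin{gather*}
Z_i=\sum_{k\in B_i}a_kz_{j_k}=c_{\kappa_i}Z_{i,G_i}(\xi^i),\qquad
Y_i=c_{\kappa_i}\sum_{s\in S_i}\psi_{i,s}(\xi^i)y_{i,s}(G_i),\\
\lambda_i=\frac{2d_{\kappa_i}}{\max\{2d_{\kappa_i},\|Z_i-Y_i\|\}},\qquad
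u_i=\lambda_i(Z_i-Y_i),\qquad x=x(t)=\sum_{i=1}^\infty u_i .
\end{gather*}
Each $u_i$ depends continuously on $t$, and $\|u_i\|\le2d_{\kappa_i}$, with equality if $\lambda_i<1$. By \eqref{blocks}, the tails $T_i=\sum_{l>i}u_l$ satisfy
\begin{equation}\label{Ti}
\|T_i\|\le c_{\kappa_i}\rho_{\kappa_i}.
\end{equation}
In particular the series converges uniformly, and $x(t)$ is continuous.

For $k\in B_i$ we have $x=b_k+\lambda_ia_kz_{j_k}+w_k$, where
\[
b_k=\sum_{l<i}u_l-\lambda_iY_i+\lambda_i\sum_{l\in B_i,\,l<k}a_lz_{j_l},\qquad
w_k=\lambda_i\sum_{l\in B_i,\,l>k}a_lz_{j_l}+T_i .
\]
The vector $b_k$ is a linear combination of $z_1,\ldots,z_{j_{k-1}}$ and of $|S_1|+\cdots+|S_i|$ elements of $A_{j_{k-1}}$. Since $i\le k\le j_{k-1}$, it lies in $A_{h(j_{k-1})}\subset A_{\alpha_k}$.

\emph{Step 4: the norm of a block.} We claim that
\begin{equation}\label{ui}
\|u_i\|\le g_k+5c_k\rho_k\qquad\text{for }k=\kappa_i .
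\end{equation}
Indeed, $\lambda_iZ_i/c_k\in V_k(\{j_k,\ldots,j_{k+r_k-1}\})$ and $\lambda_iZ_i=x-b_k-T_i$. Use in turn \eqref{corrected}, then \eqref{stable} with $m=j_{k-1}$ and $m'=\beta_k$, and then \eqref{Ti}:
\begin{align*}
\|u_i\|&\le e_{j_{k-1}}(\lambda_iZ_i)+3c_k\rho_k\le e_{\beta_k}(\lambda_iZ_i)+4c_k\rho_k\\
&\le e_{\beta_k}(x-b_k)+5c_k\rho_k .
\end{align*}
By \eqref{shift}, $e_{\beta_k}(x-b_k)\le g_k$, which proves \eqref{ui}.

\emph{Step 5: verification of \eqref{tailest}.} Let $k\in B_i$. If $k+1=\kappa_{i+1}$, then $w_k=u_{i+1}+T_{i+1}$. By \eqref{Ti} and \eqref{ui},
\[
e_{\alpha_k}(w_k)\le\|w_k\|\le g_{k+1}+6c_{k+1}\rho_{k+1}\le g_{k+1}+\Delta_k .
\]
Otherwise $k+1\in B_i$, and $w_k=x-b_{k+1}$. Write $w_k=c_kv+T_{i+1}$, where
\[
c_kv=\lambda_i\sum_{l\in B_i,\,l>k}a_lz_{j_l}+\lambda_{i+1}(Z_{i+1}-Y_{i+1}).
\]
The set $F=\{j_{k+1},\ldots,j_{k+r_k}\}$ contains $j_l$ for $k<l<\kappa_{i+2}$, so it contains $G_{i+1}$. By \eqref{scale} and the inequality $c_{\kappa_{i+1}}\le c_k$, we have $v\in V_k(F)$. Also $\|T_{i+1}\|\le c_k\rho_k$. Therefore \eqref{stable} and \eqref{shift} give
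\[
e_{\alpha_k}(w_k)\le e_{\beta_{k+1}}(w_k)+3c_k\rho_k\le g_{k+1}+\Delta_k .
\]

\emph{Step 6: conclusion.} The numbers $f_k$ are continuous functions of $t$, so Lemma~\ref{fixed} provides $t$ satisfying \eqref{equil}. The first part of Lemma~\ref{key}, with $\theta_k=\lambda_i$ for $k\in B_i$, shows that $g_k\le d_k$ for all $k$. Then \eqref{ui} yields $\|u_i\|\le\frac32d_{\kappa_i}$, which forces $\lambda_i=1$ for all $i$. By the second part of Lemma~\ref{key}, $E(x,A_{n_k})=d_k$ for all $k$.
\end{proof}

\section{A sharp form of Brudnyi's theorem}\label{sec_brudnyi}

We return to the full sequence of errors, and to arbitrary $\{\eps_n\}\searrow0$.

\begin{theorem}\label{main}
Let $(A_n)$ be an approximation scheme in a $p$-Banach space $X$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $(A_n)$ satisfies Shapiro's Theorem.
\item[$(b)$] There is a non-decreasing sequence of integers $\varphi(n)\ge0$, tending to infinity, with the following property. For every $\{\eps_n\}\searrow0$ there are $x\in X$ and numbers $\sigma_n\to0$ such that
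\begin{equation}\label{sandwich}
\eps_n\le E(x,A_n)\le(1+\sigma_n)\,\eps_{\varphi(n)}\qquad(n\ge0),
\end{equation}
and $E(x,A_n)=\eps_n$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$: Apply $(b)$ to $\{\sqrt{\eps_n}\}$.

$(a)\Rightarrow(b)$: Put $q_k=1+k^{-1/2}$, $\omega_1=1$ and $\omega_{k+1}=\omega_k/q_k$. Then $\omega_{k+1}\le\exp(-\sqrt k/2)$, so $\sum\omega_k^p<\infty$. Let $M=\{m_1<m_2<\cdots\}$ be given by Proposition~\ref{summable}, and let $m_0=0$. Define $\varphi(n)=0$ for $n<m_1$, and
\[
\varphi(n)=m_{j-1}\qquad(m_j\le n<m_{j+1},\ j\ge1).
\]
Now fix $\{\eps_n\}\searrow0$. We first build a staircase above this sequence, and then lower parts of it until the errors touch $\eps_n$.

\emph{Step 1: the staircase.} Put $\delta_j=\eps_{m_{j-1}}$ for $j\ge1$. Let $J_1=1$, and let $J_{i+1}$ be the least $j>J_i$ with $\delta_j<q_i^{-4}\delta_{J_i}$. We call $\{m_j:J_i\le j<J_{i+1}\}$ the $i$-th stair. Mark its first point, and give it the value $q_i^2\delta_{J_i}$. If the stair has more than one point, mark its last point too, and give it the value $\delta_{J_i}$. Let $n_1<n_2<\cdots$ be the marked points, let $d_1,d_2,\ldots$ be their values, and put $n_0=-1$.

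Suppose $n_k$ lies in the $i$-th stair. Then $k\ge i$ and $d_k\ge\delta_{J_i}$. If $n_{k+1}$ lies in the same stair, then $d_k=q_i^2d_{k+1}$. If it does not, then $d_k>q_i^4\delta_{J_{i+1}}\ge q_i^2d_{k+1}$. In both cases $d_k\ge q_k^2d_{k+1}$. Consequently the numbers $c_k=d_k/\omega_k$ satisfy $c_{k+1}\le c_k/q_k$, and decrease to zero.

The last point of every stair is marked. Hence $n>n_{k-1}$ implies $n\ge m_{J_i-1}$, and so
\begin{equation}\label{above}
\eps_n\le d_k\qquad(n>n_{k-1}).
\end{equation}

\emph{Step 2: lowering the staircase.} Choose $1=P_1<P_2<\cdots$ so that
\begin{equation}\label{below}
\omega_{P_i}c_{P_{i+1}}<\eps_{n_{P_i}}\qquad(i\in\N).
\end{equation}
For $s\in[0,1]^\N$ define
\[
d_k(s)=\omega_k\big(s_ic_k+(1-s_i)c_{P_{i+1}}\big)\qquad(P_i\le k<P_{i+1}).
\]
On this range of $k$, the ratios $d_k(s)/\omega_k$ are non-increasing and lie in $[c_{P_{i+1}},c_{P_i}]$. Thus $s\mapsto d(s)$ is a continuous map into $D_\omega$. Clearly $d_k(s)\le d_k$.

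The finite sets $I_i=\{n:n_{P_i-1}<n\le n_{P_{i+1}-1}\}$ partition the non-negative integers. With the map $x(t,d)$ of Proposition~\ref{summable}, put
\[
H_i(t,s)=\min_{n\in I_i}\big(E(x(t,d(s)),A_n)-\eps_n\big).
\]
Apply Lemma~\ref{fixed} on $[0,1]^\N\times[0,1]^\N$, pairing $t_k$ with the function $f_k(t,d(s))$, and $s_i$ with the function $H_i(t,s)$. Let $(t,s)$ be the resulting point, and let $x=x(t,d(s))$. By Proposition~\ref{summable},
\begin{equation}\label{values}
E(x,A_{n_k})=d_k(s)\qquad(k\in\N).
\end{equation}

We claim that every $H_i$ vanishes at $(t,s)$. If $H_i>0$, then $s_i=0$. By \eqref{values} and \eqref{below}, $E(x,A_n)<\eps_n$ for $n=n_{P_i}\in I_i$, a contradiction. If $H_i<0$, then $s_i=1$. Each $n\in I_i$ satisfies $n_{k-1}<n\le n_k$ for some $k$ with $P_i\le k<P_{i+1}$. By \eqref{values} and \eqref{above},
\[
E(x,A_n)\ge E(x,A_{n_k})=d_k\ge\eps_n,
\]
again a contradiction. This proves the claim. Hence $E(x,A_n)\ge\eps_n$ for all $n$, with equality at some point of each $I_i$.

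\emph{Step 3: the upper estimate.} Let $m_j\le n<m_{j+1}$, where $J_i\le j<J_{i+1}$. By \eqref{values} and the definition of $J_{i+1}$,
\[
E(x,A_n)\le E(x,A_{m_{J_i}})\le q_i^2\delta_{J_i}\le q_i^6\delta_j=q_i^6\,\eps_{\varphi(n)} .
\]
Here $i\to\infty$ as $n\to\infty$, so we may take $\sigma_n=q_i^6-1$. For the finitely many $n<m_1$, take $\sigma_n=\|x\|/\eps_0$.
\end{proof}

The next corollary gives two asymptotic forms of Bernstein's Theorem. In contrast with Theorem~\ref{exact}, the indices in part (2) work for all sequences at once.

\begin{corollary}\label{asymptotic}
Suppose $(A_n)$ satisfies Shapiro's Theorem in a $p$-Banach space $X$, and let $\varphi$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $\{\eps_n\}\searrow0$ and $\eps_{\varphi(n)}/\eps_n\to1$, then $E(x,A_n)/\eps_n\to1$ for some $x\in X$.
\item There are $n_1<n_2<\cdots$ such that, for every $\{d_k\}\searrow0$, some $x\in X$ satisfies $E(x,A_{n_k})\ge d_k$ for all $k$ and $E(x,A_{n_k})/d_k\to1$.
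\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from \eqref{sandwich}. For (2), let $n_0=-1$ and choose $n_k>n_{k-1}$ with $\varphi(n_k)>n_{k-1}$. Apply \eqref{sandwich} to the sequence defined by $\eps_n=d_k$ for $n_{k-1}<n\le n_k$.
\end{proof}

\begin{remark}
For an arbitrary quasi-norm, renorm $X$, apply Theorem~\ref{main}, and multiply $x$ by a constant. This gives $E(x,A_n)\ge\eps_n$ for all $n$, $E(x,A_n)\le C\eps_{\varphi(n)}$ for large $n$, and $E(x,A_n)\le C\eps_n$ infinitely often, with $C$ depending only on $X$. In particular, the last assertion of Theorem~\ref{AOthm} is valid in every quasi-Banach space.
\end{remark}

\section{Approximation schemes that do not satisfy Bernstein's Theorem}\label{sec_fail}

Two simple schemes mark the limits of the preceding results. The first shows that the set $M$ in Theorem~\ref{exact} must depend on $\omega$, that the limit in Corollary~\ref{asymptotic}(2) cannot be replaced by eventual equality, and that $\sigma_n$ cannot be omitted from \eqref{sandwich}. It rests on the well-known convexity of the squared errors of $n$-term approximation by an orthonormal basis.

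\begin{proposition}\label{ell2}
Let $A_n$ be the set of vectors in $\ell_2$ with at most $n$ non-zero coordinates. This scheme satisfies Shapiro's Theorem, and:
\begin{enumerate}
\item For any $n_1<n_2<\cdots$ there is a strictly decreasing $\{d_k\}\searrow0$ such that no $x$ satisfies $E(x,A_{n_k})=d_k$ for all large $k$.
\item For any sequence of integers $\varphi(n)\to\infty$ there is $\{\eps_n\}\searrow0$ such that no $x$ satisfies $\eps_n\le E(x,A_n)\le\eps_{\varphi(n)}$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $E(x,A_n)^2=\sum_{i>n}(x_i^*)^2$, where $(x_i^*)$ is the non-increasing rearrangement of $(|x_i|)$. Vectors with many equal coordinates show that $E(S(\ell_2),A_n)=1$, so Theorem~\ref{AOthm} applies.

(1) For any $x$, the quotients
\[
\frac{E(x,A_{n_k})^2-E(x,A_{n_{k+1}})^2}{n_{k+1}-n_k}
\]
are non-increasing in $k$. Choose $\tau_k>0$ with $\tau_{2k}>\tau_{2k-1}$ for all $k$ and $\sum\tau_k(n_{k+1}-n_k)<\infty$. Then $d_k^2=\sum_{l\ge k}\tau_l(n_{l+1}-n_l)$ defines the required sequence.

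(2) Choose $-1=N_1<N_2<\cdots$ with $N_2\ge1$ and $\varphi(N_{i+1}-1)>N_i$. Let $\eps_n=1/i$ for $N_i<n\le N_{i+1}$. If $x$ satisfied the inequalities, then for $n=N_{i+1}$ with $i$ large we would have
\[
1/i\le E(x,A_n)\le E(x,A_{n-1})\le1/i .
\]
This forces $x_n^*=0$, hence $E(x,A_n)=0$, a contradiction.
\end{proof}

The second scheme shows that $\varphi$ must depend on the scheme, and that the indices at which $E(x,A_n)=\eps_n$ may have to be arbitrarily sparse. It uses different subspaces with the same closure, as in \cite[Example 2.4]{AP}.

\begin{proposition}\label{stationary}
Let $\varphi(n)\to\infty$ be non-negative integers, and let $\eps_n=1/(n+1)$. Suppose the integers $-1=N_1<N_2<\cdots$ satisfy $\varphi(N_{i+1})\ge i(N_i+2)$. There is a scheme of linear subspaces of a Hilbert space which satisfies Shapiro's Theorem and has the following property. If $E(x,A_n)\ge\eps_n$ for all $n$, then $E(x,A_n)\ne\mathbf{O}(\eps_{\varphi(n)})$, and $E(x,A_n)=\eps_n$ for at most one $n$ in each interval $(N_i,N_{i+1}]$.
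\end{proposition}

\begin{proof}
Let $X$ be the orthogonal sum of copies $X_1,X_2,\ldots$ of $\ell_2$. As $X_i$ has a dense subspace of infinite codimension, it contains a strictly increasing chain of dense subspaces $W_n$, $N_i<n\le N_{i+1}$. For these $n$ put $A_n=X_1\oplus\cdots\oplus X_{i-1}\oplus W_n$. Then $E(S(X),A_n)=1$ for all $n$, and $E(x,A_n)$ is constant on each $(N_i,N_{i+1}]$. This gives the last assertion. Furthermore,
\[
E(x,A_{N_{i+1}})=E(x,A_{N_i+1})\ge\frac1{N_i+2}\ge i\,\eps_{\varphi(N_{i+1})}. \qedhere
\]
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether the assumption $\sum\omega_k^p<\infty$ is needed in Theorem~\ref{exact} when $p<1$. Nor do we know whether $\sigma_n$ in Theorem~\ref{main} can be chosen independently of $\{\eps_n\}$.
\end{remark}

\section{Controlling the error for every $n$}\label{sec_all}

We say that a scheme \emph{realizes} $\{\eps_n\}\searrow0$ if there are $x\in X$ and $C$ such that $\eps_n\le E(x,A_n)\le C\eps_n$ for all $n$. The sequence is called \emph{doubling} if $\sup_n\eps_n/\eps_{2n}<\infty$. Under Brudnyi's hypotheses, the function $\varphi$ can be made explicit at the cost of a constant factor, and the sequences which are always realized can be described completely.

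\begin{theorem}\label{doubling}
Let $\{\eps_n\}\searrow0$. If $(X,\{A_n\})$ is as in Theorem~\ref{brudnyi}, then some $x\in X$ satisfies
\begin{equation}\label{nine}
\eps_n\le E(x,A_n)\le9\gamma^{-2}\eps_{\lfloor n/9\rfloor}\qquad(n\ge0).
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\{\eps_n\}$ is doubling.
\item[$(b)$] Every scheme as in Theorem~\ref{brudnyi} realizes $\{\eps_n\}$.
\item[$(c)$] Every scheme as in Theorem~\ref{brudnyi}, with $X=c_0$ and $\gamma=1$, realizes $\{\eps_n\}$.
\end{itemize}
\end{theorem}

Thus the upper estimate in Theorem~\ref{brudnyi} can be obtained for all $n$ when $\eps_n=(n+1)^{-r}$. It cannot be guaranteed for any sequence, convex or not, which decreases faster than every power of $n$. For the approximation numbers of operators, an estimate of the form \eqref{nine} is due to Oikhberg \cite{Oi}.

The positive part rests on the following lemma. Its reduction to a geometric progression is the idea behind Konyagin's theorem \cite{Ko}.

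\begin{lemma}\label{lacunary}
Let $(A_n)$ be an approximation scheme in a $p$-Banach space $X$, and let $0<\eta\le1$. Suppose the integers $0\le s_0<s_1<\cdots$ and the unit vectors $v_0,v_1,\ldots$ satisfy
\[
\spn[v_0,\ldots,v_j]\subset A_{s_{j+1}},\qquad E(v_j,A_{K(s_j)})\ge\eta\qquad(j\ge0).
\]
Then for every $\{d_j\}\searrow0$ there is $x\in X$ with $d_j\le E(x,A_{s_j})\le8^{1/p}\eta^{-2}d_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $\theta=\eta^p/4$, and $J_i=\{j:\theta^{i+1}<d_j^p\le\theta^i\}$ for $i\in\Z$. These sets are finite, and empty for all sufficiently negative $i$. Let
\[
y=\sum_{i:\,J_i\ne\emptyset}\theta^{i/p}v_{\max J_i}.
\]
Take $j\in J_i$. The terms of the series preceding the $i$-th add up to an element of $A_{s_j}$. Hence $e_{s_j}(y)\le\frac43\theta^i\le\frac4{3\theta}d_j^p$. By \eqref{shift} and \eqref{basic}, we also have
\[
e_{s_j}(y)\ge\theta^ie_{K(s_j)}(v_{\max J_i})-\tfrac43\theta^{i+1}\ge\tfrac83\theta^{i+1}\ge\tfrac83\theta d_j^p .
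\]
So $x=(8\theta/3)^{-1/p}y$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{doubling}]
Let $K(n)=2n$, $s_0=0$ and $s_{j+1}=3s_j+1$. Put $\eta=\gamma\sqrt{8/9}$, and use \eqref{brudnyi_cond} to choose unit vectors $v_j\in A_{2s_j+1}$ with $E(v_j,A_{2s_j})\ge\eta$. By induction, $\spn[v_0,\ldots,v_j]\subset A_{s_j}+A_{2s_j+1}\subset A_{s_{j+1}}$. Apply Lemma~\ref{lacunary} with $d_0=\eps_0$ and $d_j=\eps_{s_{j-1}+1}$ for $j\ge1$. This gives \eqref{nine} for $n=0$. Let $j\ge1$. If $s_{j-1}<n\le s_j$, then $E(x,A_n)\ge d_j\ge\eps_n$. If $s_j\le n<s_{j+1}=9s_{j-1}+4$, then $\lfloor n/9\rfloor\le s_{j-1}$, so
\[
E(x,A_n)\le9\gamma^{-2}d_j\le9\gamma^{-2}\eps_{\lfloor n/9\rfloor}.
\]
This proves \eqref{nine}, and $(a)\Rightarrow(b)$ follows. The implication $(b)\Rightarrow(c)$ is trivial.

$(c)\Rightarrow(a)$: Call an integer valued function $\mu$ on the finite subsets of $\N$ a \emph{cost} if it is monotone under inclusion, and
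\[
\mu(\emptyset)=0,\qquad\mu(\{m\})=m,\qquad\mu(F\cup G)\le\mu(F)+\mu(G).
\]
Given a cost, let $A_n$ consist of the finitely supported $a\in c_0$ with $\mu(\supp a)\le n$. Then $A_0=\{0\}$ and $A_n+A_m\subset A_{n+m}$. The $(n+1)$-st unit vector belongs to $A_{n+1}$, while all elements of $A_n$ have $(n+1)$-st coordinate zero. So $(A_n)$ is a scheme as in $(c)$.

Let $x\in c_0$ have all its errors positive, and put $F_s=\{i:|x_i|>s\}$ for $s>0$. These finite sets form a chain, and
\[
E(x,A_n)\le s\iff\mu(F_s)\le n .
\]
Indeed, the restriction of $x$ to $F_s$ is within distance $s$ of $x$. Conversely, any vector whose support does not contain $F_s$ is at distance at least $\min_{i\in F_s}|x_i|>s$ from $x$. Call $n$ a \emph{jump} of $x$ if $E(x,A_n)<E(x,A_{n-1})$. Taking $s=E(x,A_n)$, we see that every jump $n$ equals $\mu(F_s)$ for some $s$.

We use three costs, each vanishing on $\emptyset$. For $|F|\ge2$, let $\mu_0(F)$ be the least even integer, and $\mu_1(F)$ the least odd integer, which is not smaller than $\max F$. On singletons put $\mu_0(\{m\})=\mu_1(\{m\})=m$. Both functions are monotone. They are subadditive because $\max(F\cup G)+1\le\max F+\max G$ for non-empty $F$ and $G$. A chain contains at most one singleton. Hence $x$ has at most one odd jump for $\mu_0$, and at most one even jump for $\mu_1$. Since both schemes realize $\{\eps_n\}$,
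\begin{equation}\label{onestep}
\sup_{n\ge1}\eps_{n-1}/\eps_n<\infty .
\end{equation}

For the third cost, let $\Gamma_j=\N\cap(2^{j-1},2^j]$ for $j\ge0$. If $\max F\in\Gamma_j$, put
\[
\mu_2(F)=\begin{cases}\max F&\text{if }|F\cap\Gamma_j|=1,\\ 2^j&\text{if }|F\cap\Gamma_j|\ge2.\end{cases}
\]
Then $\mu_2(F)\in\Gamma_j$, and $\mu_2$ is monotone. If $\max F$ and $\max G$ lie in different sets $\Gamma_j$, then $\mu_2(F\cup G)=\max\{\mu_2(F),\mu_2(G)\}$. If both lie in $\Gamma_j$, then $\mu_2(F\cup G)\le2^j<\mu_2(F)+\mu_2(G)$. Thus $\mu_2$ is a cost.

If two nested sets each meet $\Gamma_j$ in a single point, then this point is the same for both. So along a chain, $\mu_2$ takes at most two values in $\Gamma_j$, and $x$ has at most two jumps there. Now let $x$ realize $\{\eps_n\}$ in the scheme of $\mu_2$. By \eqref{onestep}, $R=\sup_nE(x,A_{n-1})/E(x,A_n)$ is finite. Therefore $E(x,A_{2^{j-1}})\le R^2E(x,A_{2^j})$ for all $j\ge1$. It follows that $\eps_{2^{j-1}}/\eps_{2^j}$ is bounded, and by monotonicity $\{\eps_n\}$ is doubling.
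\end{proof}

By Proposition~\ref{stationary}, a scheme satisfying Shapiro's Theorem need not realize even the sequence $1/(n+1)$. We end by identifying the condition that is needed, for a class of schemes which includes $n$-term approximation by any dictionary. Compare the results on prescribed $K$-functionals in \cite[Section 4.5]{BK}.

\begin{proposition}
Let $(A_n)$ be an approximation scheme in a $p$-Banach space $X$. Suppose that $A_n+A_n\subset A_{cn}$ for all $n\ge1$, where $c\ge2$ is an integer. The following are equivalent:
\begin{itemize}
\item[$(a)$] $\inf_{n\ge1}E(S(X)\cap A_{Nn},A_n)>0$ for some $N\in\N$.
\item[$(b)$] $(A_n)$ realizes every doubling sequence $\{\eps_n\}\searrow0$.
\item[$(c)$] $(A_n)$ realizes $\{(n+1)^{-r}\}$ for some $r>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $K(n)=cn$ for $n\ge1$.

$(a)\Rightarrow(b)$: Let $s_j=(Nc^2)^j$. Choose unit vectors $v_j\in A_{Ncs_j}$ with $\inf_jE(v_j,A_{cs_j})>0$. By induction, $\spn[v_0,\ldots,v_j]\subset A_{s_{j+1}}$. Apply Lemma~\ref{lacunary} with $d_j=\eps_{s_j}$. As $\eps_{s_j}/\eps_{s_{j+1}}$ is bounded, a multiple of the resulting vector realizes $\{\eps_n\}$.

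$(b)\Rightarrow(c)$ is clear.

$(c)\Rightarrow(a)$: There are $x\in X$, constants $\alpha,\beta>0$, and $y_n\in A_n$ such that
\[
\alpha n^{-rp}\le e_n(x)\le\|x-y_n\|^p\le\beta n^{-rp}\qquad(n\ge1).
\]
Choose $l\in\N$ with $\beta l^{-rp}\le\alpha c^{-rp}/2$. The vector $v=y_{ln}-y_n$ belongs to $A_{cln}$, and $\|v\|^p\le2\beta n^{-rp}$. By \eqref{basic} and \eqref{shift},
\[
e_n(v)\ge e_n(x-y_n)-\|x-y_{ln}\|^p\ge e_{cn}(x)-\beta(ln)^{-rp}\ge\tfrac12\alpha(cn)^{-rp}.
\]
Normalizing $v$, we obtain $(a)$ with $N=cl$.
\end{proof}

\end{document}
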